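\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{outline}{Outline}
\numberwithin{equation}{section}

\title{Canonical form and exact enumeration of quasi-line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is quasi-line if the neighbourhood of each vertex can be covered by two
cliques. Chudnovsky and Seymour showed how to build every such graph, but one
graph can be built in many ways, so their theorem does not yield a count. We make
the construction unique: a connected quasi-line graph is cobipartite, or has one
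reduced circular model up to reflection, or comes from exactly one normal network
of strips. From this we derive an explicit generating function for labelled
quasi-line graphs, whose coefficients can be computed in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{quasi-line} if the neighbourhood of each of its vertices can be
covered by two cliques. Line graphs of multigraphs, proper circular-arc graphs,
complements of bipartite graphs and incomparability graphs of
$(\mathbf3+\mathbf1)$-free posets all have this property, and every quasi-line
graph is claw-free.

Quasi-line graphs are at the centre of the structure theory of claw-free graphs.
Chudnovsky and Seymour~\cite{CS1,CS2} proved that a connected quasi-line graph is
either a fuzzy circular interval graph or a composition of fuzzy linear interval
strips. Among the consequences is a description of the stable set polytope of
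these graphs~\cite{EOSV}.

Less is known about their number. Hanlon~\cite{Ha} counted unit interval graphs;
Cameron, Prellberg and Stark~\cite{CPS} estimated the number of line graphs;
Palmer, Read and Robinson~\cite{PRR} counted claw-free cubic graphs; and
Guay-Paquet, Morales and Rowland~\cite{GMR} counted $(\mathbf3+\mathbf1)$-free
posets. For claw-free graphs in general there are computer tables up to $15$
vertices~\cite[A086991]{OEIS}. To our knowledge, exact enumeration has remained
open for quasi-line graphs, and even for fuzzy circular interval graphs.

The obstacle is that the two outcomes of the structure theorem overlap, and that
neither determines its representation. There are uniqueness results for parts of
the construction. They include Whitney's theorem for line graphs~\cite{Wh}, the
rigidity of proper circular-arc graphs~\cite{DHH,KKV}, and the uniqueness of
optimal antithickenings, due to Chudnovsky and King~\cite{CK}. Faenza, Oriolo and
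Stauffer~\cite{FOS} gave an algorithm which finds a strip decomposition by cutting
along articulation cliques. For a count we need more, namely a family of
representations that can be assembled freely and produces each graph exactly once.

In this paper we find such a family and count it. Let
\[
 b(n)=\sum_{i=0}^n\binom ni2^{i(n-i)},\qquad
 B(x)=\sum_{n\ge0}b(n)\frac{x^n}{n!}
\]
enumerate bicoloured graphs, that is, bipartite graphs with a specified ordered
bipartition. We show that the number $Q_n$ of quasi-line graphs on $n$ labelled
vertices satisfies
\begin{equation}\label{eq:main}
 \sum_{n\ge0}Q_n\frac{x^n}{n!}
 =\exp\Bigl(\sqrt{B(x)}-1-\tfrac12(e^x-1)^2+C(x)+N(x)\Bigr),
\end{equation}
where $C$ and $N$ are given explicitly in terms of $B$ in
Theorem~\ref{thm:enum}. The formula determines $Q_n$ in time polynomial in $n$.
For $n=1,\dots,7$ the values are
\begin{quote}
1, 2, 8, 60, 769, 15200, 417334.
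\end{quote}

The main new tool is a kind of triangle which we call a \emph{fork}. Fuzzy
circular interval graphs have no forks. In a composition of strips which has been
put in normal form, the forks locate every clique along which strips are glued.
This works as soon as one small configuration, the \emph{diamond}, is excluded,
and diamonds can be removed from the count by inclusion--exclusion.

\begin{remark}
We count labelled graphs only. We also do not count all claw-free graphs, a class
which contains the complement of every triangle-free graph.
\end{remark}

\begin{outline}
Section~\ref{sec:structure} develops the canonical form, ending with
Theorem~\ref{thm:structure}. Section~\ref{sec:enum} computes generating functions
for circular models, strips and networks, and proves Theorem~\ref{thm:enum}.
Section~\ref{sec:asympt} gives asymptotics.
\end{outline}

\section{Structure}\label{sec:structure}

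Two disjoint vertex sets are \emph{complete} to each other if all edges between
them are present, and \emph{anticomplete} if none is. Cliques may be empty. A
graph is \emph{cobipartite} if it is covered by two cliques. A \emph{square} is an
induced $4$-cycle, and \emph{twins} are vertices with equal closed neighbourhoods.
Disjoint cliques $P,P'$ form a \emph{homogeneous pair} if each other vertex is
complete or anticomplete to $P$, and likewise to $P'$.

\subsection{Tangles}

\begin{definition}[tangle]
Let $X,Y$ be disjoint nonempty cliques. For $x\in X$ and $y\in Y$, draw an arrow
from $x$ to $y$ if they are nonadjacent, and from $y$ to $x$ if they are adjacent.
The pair $(X,Y)$ is a \emph{tangle} if this digraph is strongly connected.
\end{definition}

The directed $4$-cycles of this digraph are the squares in $X\cup Y$. We use two
published facts.

\begin{proposition}[{\cite[Sections 2.3 and 3.2]{GMR}}]\label{prop:GMR}\leavevmode
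\begin{enumerate}[(a)]
\item Divide a finite set into levels, and join each two elements of consecutive
levels by one arrow. If no directed $4$-cycle meets three levels, then each
nontrivial strong component lies in two consecutive levels and is a connected
union of directed $4$-cycles.
\item The exponential generating function of tangles is $2e^{-x}-1-1/B(x)$.
\end{enumerate}
\end{proposition}

In~\cite{GMR}, each element above the lowest level is assumed to receive an arrow
from below. This can be arranged by adding to each level one element which lies on
no cycle.

\subsection{Circular models}

\begin{definition}[model]
A \emph{circular model} of $G$ consists of a partition of $V(G)$ into nonempty
cliques, called \emph{blobs}, a cyclic order on the blobs, and a family of
\emph{arcs} of consecutive blobs. Some arcs with at least two blobs are declared
\emph{fuzzy}, and the first and last blobs of a fuzzy arc are \emph{partners}. We
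require that:
\begin{enumerate}[({M}1)]
\item each blob has at most one partner, and partners lie together in no arc
other than their fuzzy arc;
\item two blobs which are not partners are complete if they lie in a common arc,
and anticomplete otherwise.
\end{enumerate}
A \emph{linear model} is defined in the same way from a linear order. We write
$X\to Y$ if $X$ precedes $Y$ within some arc, and we identify models with the same
blobs, order, partners and relation $\to$. A model is \emph{reduced} if all
partners form tangles, and no two consecutive blobs without partners consist of
twins.
\end{definition}

The graphs with a circular model are the \emph{fuzzy circular interval graphs}.
They include the graphs with a linear model, and in particular the cobipartite
graphs. The edges between partners are arbitrary, but an arc with its first or
last blob removed is always a clique.

\begin{lemma}\label{lem:model}
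Let $G$ have a circular or linear model.
\begin{enumerate}[(a)]
\item If $X\to Y$ and $Y\to X$, then $G$ is cobipartite.
\item If $\to$ is antisymmetric and $x$ lies in the blob $X$, then $N(x)$ has a
partition into a \emph{left} clique and a \emph{right} clique, with the neighbours
in blobs $Y\to X$ on the left and those in blobs $X\to Y$ on the right.
\item $G$ has a reduced model of the same kind.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use the half-open arcs $[X,Y)$ and $[Y,X)$. For (b), it only remains to
place $X\setminus\{x\}$. Put it on the right if $X$ is the last blob of a fuzzy
arc, and on the left otherwise.

For (c), let $[X,Y]$ be a fuzzy arc. List the strong components of the digraph on
$X\cup Y$ as $D_1,\dots,D_k$, with all arrows between components pointing forward.
For $i\neq j$, the sets $X\cap D_i$ and $Y\cap D_j$ are complete if $j<i$ and
anticomplete otherwise. Split $X$ and $Y$ into these sets, in order. The
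adjacencies form a staircase, so $[X,Y]$ can be replaced by a family of arcs whose
fuzzy members come from the nontrivial $D_i$. Do this for each fuzzy arc, and then
merge consecutive twin blobs without partners.
\end{proof}

Steps 1 and 2 of the next proof are, in substance, a case of the theorem of
Chudnovsky and King~\cite{CK}. Step 3 uses the following theorem of K\"obler,
Kuhnert and Verbitsky~\cite{KKV}; see also~\cite{DHH}. \emph{If a proper
circular-arc graph is connected, twin-free and not cobipartite, then up to
reversal it has only one cyclic order of its vertices in which all closed
neighbourhoods are arcs.} Proper circular-arc graphs are exactly the graphs with a
circular model without partners.

\begin{proposition}\label{prop:circular}
A connected fuzzy circular interval graph which is not cobipartite has exactly two
reduced circular models, and they are mirror images.
\end{proposition}

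\begin{proof}
Fix a reduced model of such a graph $G$. No vertex is adjacent to all others,
since $G$ would then be cobipartite. So the closed neighbourhood of a vertex in a
blob without a partner is a proper arc of the circle, and its two endpoints vary
monotonically with the blob. Hence, if two blobs without partners consist of
twins, then so do the blobs on the arc between them, and these have no partners.
As the model is reduced, this does not happen.

\emph{Step 1: a square contained in a homogeneous pair lies in two partners.}
Let the square be $u_1u_2u_3u_4$, with $u_i$ in the blob $U_i$. If two of its
vertices share a blob, the other two distinguish them and so lie in the partner.
Suppose that the $U_i$ are distinct. By Lemma~\ref{lem:model}(b) we may assume that
$U_1\to U_2\to U_3\to U_4\to U_1$. Since $u_1u_3$ and $u_2u_4$ are nonedges, the
blobs occur in this cyclic order. Let the homogeneous pair be $(P,P')$, with
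$u_1,u_2\in P$ and $u_3,u_4\in P'$.

Let $W$ be the set of vertices of $[U_1,U_3)$ outside $P\cup P'$. Each $w\in W$ is
adjacent to $u_1$ or $u_2$, and is therefore complete to $P$. Its blob $U$ cannot
satisfy $U\to U_1$, as $u_3$ would then be adjacent to $u_1$. So $W$ lies in an
arc starting at $U_1$. It is a clique unless it meets both $U_1$ and a partner of
$U_1$. But in that case a vertex of $W\cap U_1$ would, like $u_1$, be adjacent to
$u_4$ and not to $u_3$, contrary to homogeneity. Thus $P\cup W$ is a clique. By
symmetry so is its complement, a contradiction.

\emph{Step 2: $G$ determines the blobs and the partners.}
Partners form a homogeneous pair. By Step 1 and Proposition~\ref{prop:GMR}(a), the
sets $X\cup Y$ for partners $X,Y$ are the maximal connected unions of those
squares which lie in homogeneous pairs. Suppose that no outside vertex
distinguishes $X$ from $Y$. As $G$ is connected and claw-free, every outside vertex
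is then complete to $X\cup Y$. The outside vertices thus lie in one neighbourhood
and are covered by two cliques, so $G$ is cobipartite. Hence $\{X,Y\}$ is
determined. The other blobs are the twin classes of the remaining vertices.

\emph{Step 3: $G$ determines the order up to reversal.}
Form a graph $\hat G$ by replacing each blob without a partner by one vertex, and
each other blob by two adjacent vertices, \emph{inner} and \emph{outer}. Between
partners join only the inner vertices, and keep all other adjacencies. Each reduced
model of $G$ gives a model of $\hat G$ without partners, by placing the outer
vertices at the extremes of each fuzzy arc. The graph $\hat G$ is connected. It is
not cobipartite, since a cover of its non-inner vertices by two cliques would lift
to $G$.

The twin classes of $\hat G$ are arcs, as above, and by the quoted theorem their
cyclic order is unique up to reversal. The two vertices of a blob are consecutive
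and are not twins, so one is last in its class and the other is first in the next.
Apart from such vertices, a class has at most one member. This fixes the order of
the blobs, and the relation $\to$ can be read from the neighbourhoods in $\hat G$.
There are at least three blobs, so the two mirror images differ.
\end{proof}

\subsection{Strips and networks}

\begin{definition}[strip, tail]
Let $A,A'$ be nonempty cliques of a graph $H$. Form $H^+$ by adding vertices
$o,o'$ with neighbourhoods $A,A'$. Then $(H,A,A')$ is a \emph{strip} if $H^+$ is
connected and has a linear model whose first and last blobs are $\{o\}$ and
$\{o'\}$, neither with a partner. A \emph{tail} $(H,A)$ is defined in the same way
with $o'$ omitted and $A'=\emptyset$. Strips and tails are called \emph{pieces}.

The sets $A$ and, for a strip, $A'$ are the \emph{ends}. The remaining vertices of
$H$ form the \emph{interior}, and the vertices of $A\cap A'$ are \emph{spots}. A
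vertex of an end is \emph{idle} if it is not a spot and has no neighbour in $H$
outside that end. A piece is \emph{trim} if it has no idle vertices.

A trim strip is a \emph{bundle} if its interior is empty, and is \emph{long}
otherwise. A bundle is \emph{pure} if all its vertices are spots; it suffices that
this holds for one end. A \emph{cap} is a long strip whose vertices form a clique.
\end{definition}

\begin{lemma}\label{lem:strip}\leavevmode
\begin{enumerate}[(a)]
\item In a piece, the vertices outside an end which have a neighbour in it form a
clique.
\item A strip with a spot has empty interior. If $a\in A$ is adjacent to
$a'\in A'$, then the interior is a clique complete to $a$ and $a'$. Consequently,
in a trim tail or a long strip, each vertex of an end has an interior neighbour.
\item If the interior of a long strip is not a clique, then any $a\in A$ and
$a'\in A'$ have interior neighbours which are distinct and nonadjacent.
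\end{enumerate}
\end{lemma}

\begin{proof}
The end $A$ is an initial segment of blobs, and $A'$ is a final segment. The
vertices in (a) lie in one arc starting at the last blob of $A$. In (b), the
interior lies strictly between $a$ and $a'$.

For (c), write $x\prec y$ if $x,y$ are nonadjacent and the blob of $x$ is earlier.
This is a partial order. Take interior vertices $r\prec r'$, and an interior
neighbour $y$ of $a$. If $r$ is not adjacent to $a$, then $a\prec r\prec r'$. As
$H$ is claw-free, $y$ is nonadjacent to $r$ or $r'$, and this forces $y\prec r'$.
So we may assume that $r$ is adjacent to $a$. Now treat $r'$ and $a'$
symmetrically.
\end{proof}

\begin{definition}[network]
A \emph{network} consists of a finite set of \emph{hubs}, a set $I_u$ of
\emph{idle} vertices for each hub $u$, a set of pieces, and an assignment of a hub
to each end of each piece. The sets $I_u$ and the pieces are pairwise disjoint,
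and a strip is identified with its reversal. Let $K_u$ be the union of $I_u$ and
the ends at $u$. The \emph{graph} of the network is the union of the pieces and
the sets $I_u$, with each $K_u$ made into a clique. The \emph{degree} of $u$ is
the number of ends at $u$. A \emph{loop} is a strip with both ends at one hub.
\end{definition}

The graph of a network is quasi-line. Indeed, the neighbourhood of a vertex of
$K_u$ is covered by $K_u$ and either a second set $K_v$ or the clique of
Lemma~\ref{lem:strip}(a), while interior vertices are handled by
Lemma~\ref{lem:model}(b). In this language the structure theorem reads as follows.
(It is usually stated with strips which need not be connected; such a strip falls
apart into tails.)

\begin{theorem}[Chudnovsky and Seymour~\cite{CS1,CS2}]\label{thm:CS}
Every connected quasi-line graph is a fuzzy circular interval graph or the graph
of a network.
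\end{theorem}

\begin{definition}[tidy network, diamond, normal network]
A network is \emph{tidy} if all pieces are trim, any two hubs are joined by at
most one bundle, and no loop has a clique as its interior.

A \emph{wing} on two hubs $v,w$ is a pair of ends, one at $v$ and one at $w$,
which belong either to one cap or to two pure bundles leading to a common third
hub. The hubs $v,w$ form a \emph{diamond} if they have degree $3$ and no idle
vertices, they are joined by a pure bundle, and their other four ends form two
wings.

A network is \emph{normal} if it is nonempty, connected and tidy, every hub has
degree at least $3$, and there is no diamond.
\end{definition}

\begin{proposition}\label{prop:exist}
A connected quasi-line graph $G$ with no circular model is the graph of a normal
network.
\end{proposition}

\begin{proof}
Take a network for $G$ with as few hubs as possible; it is connected. We can make
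it tidy without adding hubs. First move the idle vertices of pieces into the sets
$I_u$. Next merge parallel bundles: the union is a bundle, with blobs
$A\setminus A'$, $A\cap A'$, $A'\setminus A$, the first and last being partners.
Finally, consider a loop at $u$ whose interior $R$ is a clique. If $R$ is empty,
move its vertices into $I_u$. Otherwise regard it as a tail with partners
$A\cup A'$ and $R$.

Suppose that a hub $v$ has degree at most $2$. Concatenate the models of the
pieces at $v$, with $I_v$ between them and $K_v$ as a new arc. If $v$ has only
tails, this gives a linear model of $G$, and if $v$ has a loop, a circular one.
Otherwise it gives a single piece, and $v$ can be discarded. Each outcome is a
contradiction.

Suppose that $v,w$ form a diamond. Let $D$ be the bundle between them, and let
$W_1,W_2$ be the vertex sets of the two wings; these are cliques. Let $P_i$ be the
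interior of the cap if the $i$th wing comes from a cap, and otherwise a new vertex
standing for the third hub. The blobs $P_1,W_1,D,W_2,P_2$, with arcs $[P_1,W_1]$
and $[W_2,P_2]$ and fuzzy arc $[W_1,W_2]$, form a linear model. It is a model of
$G$, of a tail or of a strip, according as there are two, one or no caps. In the
last two cases $v$ and $w$ can be discarded, so again we have a contradiction.
\end{proof}

\subsection{Forks}

We now recover a normal network from its graph. The following observation will be
used twice.

\begin{lemma}\label{lem:match}
In a tidy network, let $x\in K_v\setminus K_w$ be adjacent to
$y\in K_w\setminus K_v$. Then $x$ and $y$ are spots of bundles leading to a common
third hub, or they lie in the two ends of a strip from $v$ to $w$. Call their ends
\emph{matched}. Each end at $v$ is matched with at most one end at $w$, and
conversely. Two matched ends which do not belong to the bundle $vw$, and which are
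complete to each other, form a wing.
\end{lemma}

\begin{proof}
The edge $xy$ lies in a third set $K_u$ or in a piece, and only spots lie in two
sets $K_u$. The second claim holds because parallel bundles are excluded. For the
last claim, in the first case both ends consist of spots, and in the second case
the strip is a cap by Lemma~\ref{lem:strip}(b).
\end{proof}

\begin{definition}[taut edge, fork]
An edge is \emph{taut} if it is the middle edge of an induced path on four
vertices. A triangle $a_1a_2a_3$ is a \emph{fork} if its three edges are taut and,
for each $i$, every partition of $N(a_i)$ into two cliques keeps the other two
vertices of the triangle together.
\end{definition}

The second condition is akin to the notion of a crucial clique in~\cite{FOS}.

\begin{lemma}\label{lem:nofork}
A fuzzy circular interval graph has no fork.
\end{lemma}

\begin{proof}
Choose a model in which $\to$ is antisymmetric; for a cobipartite graph take a
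linear one. An edge inside a blob is not taut, because both outer vertices of the
path would lie in the partner, which is a clique. In a triangle meeting three
blobs, some vertex has one of the others on its left and one on its right, and
Lemma~\ref{lem:model}(b) separates them.
\end{proof}

\begin{lemma}\label{lem:taut}
In the graph of a normal network, an edge $ab$ of $K_u$ is taut if and only if $a$
and $b$ lie in two different ends at $u$.
\end{lemma}

\begin{proof}
Put $N_u(a)=N(a)\setminus K_u$. This set is empty when $a$ is idle. The union of
these sets over one end is a clique: it lies in $K_v$ for a bundle to $v$, and
otherwise Lemma~\ref{lem:strip}(a) applies. Hence $ab$ is taut exactly when
$N_u(a)\cup N_u(b)$ is not a clique, and the condition is necessary.

Let $a,b$ lie in different ends. If these belong to one loop, use
Lemma~\ref{lem:strip}(c). Otherwise, up to symmetry, there are three cases.

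\emph{The piece of $a$ is not a bundle.} Then $a$ has an interior neighbour $y$,
all of whose neighbours lie in that piece. But $N_u(b)$ has a vertex outside that
piece. This is clear if $b$ is not a spot. If $b$ is a spot leading to $w$, take
an end at $w$ belonging to neither of the two pieces.

\emph{The pieces are bundles to $v$ and $w$, and $a$ is not a spot.} Any
$y\in N_u(a)$ has all its neighbours in $K_u\cup K_v$. But $N_u(b)$ has a vertex
outside $K_u\cup K_v$. Again this is clear if $b$ is not a spot, and otherwise we
use a third end at $w$.

\emph{Both are spots, leading to $v$ and $w$.} Suppose that
$N_u(a)\cup N_u(b)=(K_v\cup K_w)\setminus K_u$ is a clique. Put
$X=K_v\setminus(K_u\cup K_w)$ and $Y=K_w\setminus(K_u\cup K_v)$. Since degrees are
at least $3$, each of these sets contains a whole end which does not belong to a
bundle $uv$, $uw$ or $vw$. As $X$ is complete to $Y$, Lemma~\ref{lem:match} shows
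that $X$ and $Y$ are exactly these two ends, and that they form a wing. So $v$ and
$w$ have degree $3$ and no idle vertices, and the bundles $uv$, $uw$, $vw$ exist
and are pure. This is a diamond, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fork}
In the graph of a normal network, the forks are the triples of vertices taken from
three different ends at one hub.
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3$ lie in different ends at $u$. The three edges are taut by
Lemma~\ref{lem:taut}. By symmetry, it is enough to join $a_2$ to $a_3$ by a walk
of even length whose steps are nonedges inside $N(a_1)$.

Suppose that $a_1$ is not a spot. We find a neighbour $y$ of $a_1$ adjacent to
neither $a_2$ nor $a_3$. If $a_1$ lies in a bundle, take any $y\in N_u(a_1)$.
Otherwise take an interior neighbour; if $a_2$ or $a_3$ lies in the other end of
the same loop, use tautness to choose $y$ nonadjacent to it.

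Suppose that $a_1$ is a spot leading to $v$, and put $X=K_u\setminus K_v$ and
$Y=K_v\setminus K_u$. We may assume that each vertex of $Y$ is adjacent to $a_2$ or
$a_3$. Since $v$ has degree at least $3$, Lemma~\ref{lem:match} shows that $Y$ is
the union of two ends $Y_2,Y_3$, where $a_i$ is complete to $Y_i$ and anticomplete
to the other. If some $x\in X$ has non-neighbours $y_2\in Y_2$ and $y_3\in Y_3$,
then $a_2,y_3,x,y_2,a_3$ is the required walk. Otherwise every vertex of $X$ is
complete to $Y_2$ or to $Y_3$. Then $X$ is the union of the ends containing $a_2$
and $a_3$, we have two wings, and $u,v$ form a diamond. This is excluded.

Conversely, by Lemma~\ref{lem:taut} it suffices to show that a triangle contained
in no $K_u$ is not a fork. Suppose that it contains a spot $s$ of a bundle $uv$.
Its other vertices then lie in $K_u\setminus K_v$ and $K_v\setminus K_u$, and the
cliques $K_u\setminus\{s\}$ and $K_v\setminus K_u$ separate them.

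If the triangle has no spot, each of its vertices lies in at most one set $K_u$,
so the triangle lies in one piece. Take a linear model of that piece. For a vertex
of $A$, put the neighbours which stand in for $o$ on its left. For a vertex of
$A'$, put those which stand in for $o'$ on its right. Each neighbourhood is still
partitioned into two cliques, and ``left of'' is still antisymmetric between
different blobs, also for a loop. So the proof of Lemma~\ref{lem:nofork} applies.
\end{proof}

We can now state the canonical form.

\begin{theorem}\label{thm:structure}
A connected graph is quasi-line if and only if one of the following holds, and the
three cases are mutually exclusive:
\begin{enumerate}[(i)]
\item it is cobipartite;
\item it is not cobipartite and has a circular model;
\item it is the graph of a normal network.
\end{enumerate}
In case (ii) the reduced circular model is unique up to reflection. In case (iii)
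the normal network is unique.
\end{theorem}

\begin{proof}
All three kinds of graph are quasi-line, and Proposition~\ref{prop:exist} gives
the converse. By Lemmas~\ref{lem:nofork} and~\ref{lem:fork}, forks occur exactly
in case (iii). Proposition~\ref{prop:circular} deals with case (ii).

In case (iii), a vertex outside $K_u$ has neighbours in at most two ends at $u$.
Hence the sets $K_u$, which are distinct, are exactly the sets consisting of a
fork and its common neighbours. Lemma~\ref{lem:taut} then determines the ends and
the idle vertices at each hub. Delete the idle vertices, and all edges joining
different ends at one hub. The components that remain are the pieces, because a
loop has no edge between its ends by Lemma~\ref{lem:strip}(b).
\end{proof}

\section{Enumeration}\label{sec:enum}

All series below are exponential generating functions in $x$. Put
\begin{equation}\label{eq:basic}
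 c=e^x-1,\qquad z=1-e^{-x},\qquad t=2e^{-x}-1-\frac1B,\qquad S=1+zS^2+tS^3,
\end{equation}
where the last equation defines $S$ with $S(0)=1$. Thus $c$ counts nonempty sets
and $t$ counts tangles. The series $S$ is the one which counts labelled
$(\mathbf3+\mathbf1)$-free posets in~\cite{GMR}.

\begin{theorem}\label{thm:enum}
Formula~\eqref{eq:main} holds with the following series $C$ and $N$.

Let $Z_0=2$, $Z_1=S-1$ and $Z_q=(S-1)Z_{q-1}+tS^3Z_{q-2}$, and let $\varphi$ be
Euler's function. Then
\begin{equation}\label{eq:C}
 C=\sum_{q\ge3}\frac{\varphi(q)}{4q}\log\frac1{1-Z_q}
   -\frac12\Bigl(\log S-1+\frac1S\Bigr)+\frac{c^2}4 .
\end{equation}

Let $F_{-1}=M_{-1}=0$ and $F_0=M_0=1$. For $h\ge1$ let
\[
 F_h=\frac1{1-F_{h-1}(z+tF_{h-2})},\qquad
 M_h=(F_h-1)M_{h-1}+tF_hF_{h-1}F_{h-2}M_{h-2},
\]
and put
\begin{equation}\label{eq:pieces}
\begin{gathered}
 \tau=e^{-x}S-1,\qquad \beta=e^{-x}B-1,\qquad
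 \xi=e^{-2x}\sum_{h\ge1}F_{h+1}F_hM_h,\\
 \sigma=\xi-\beta,\qquad
 \ell=\sigma+2\beta-c-\frac{e^{-2x}B\,(z+2t)}{e^{-2x}-z-2t}.
\end{gathered}
\end{equation}
With $\rho=e^x/(1+e^x\xi)$, define
\begin{align*}
 \log V&=x+\tau+\frac\ell2-\xi\rho(1+\tau)-\frac{\xi^2\rho}2
          +\frac{e^x\beta^2}2+\frac{c^5}2+\frac{c^6}3,\\
 \log E&=\log(1+\beta)+\sigma-\xi^2\rho-\frac{c^5}2,\\
 \Gamma&=-\frac{\rho(1+\tau)^2}2-\frac{e^x(1+\ell)}2
          +\frac{e^x\xi-\log(1+e^x\xi)}2-\frac{e^{2x}\beta^2}4-\frac{c^5}4 .
\end{align*}
Then
\begin{equation}\label{eq:N}
 N=\log\Bigl(\sum_{m\ge0}\frac{V^mE^{\binom m2}}{m!}\Bigr)+\Gamma-\frac{c^6}8 .
\end{equation}
In particular, $Q_n$ can be computed in time polynomial in $n$.
\end{theorem}

\begin{proof}
A connected bipartite graph has two bicolourings, so $\sqrt B$ counts bipartite
graphs, and hence also cobipartite graphs. The disconnected ones among the latter
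consist of two cliques. So $\sqrt B-1-c^2/2$ counts case (i) of
Theorem~\ref{thm:structure}. Propositions~\ref{prop:C} and~\ref{prop:N} below show
that $C$ and $N$ count cases (ii) and (iii). The exponential formula
gives~\eqref{eq:main}.

To compute $Q_n$, work modulo $x^{n+1}$. Since $Z_q=O(x^q)$ and $M_h=O(x^h)$, the
sums over $q$ and $h$ stop at $n$. The coefficient of $x^k$ in
$V^mE^{\binom m2}$ is a polynomial in $m$ of degree at most $2k$. The sum over $m$
replaces each power $m^j$ by $e$ times the $j$th Bell number, and $\Gamma(0)=-1$
cancels the factor $e$. What remains is a polynomial number of operations on
truncated series, whose coefficients are rationals with polynomially many bits.
\end{proof}

\begin{example}
The connected quasi-line graphs on at most seven vertices divide as follows.
\begin{center}
\begin{tabular}{lrrrrrrr}
\toprule
$n$&1&2&3&4&5&6&7\\ \midrule
case (i)&1&1&4&34&361&5146&103174\\
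case (ii)&0&0&0&0&132&5400&186780\\
case (iii)&0&0&0&0&0&120&19740\\ \bottomrule
\end{tabular}
\end{center}
The second row comes from expanding~\eqref{eq:C}. The third was obtained by listing
the normal networks. A hub with three tails contributes $x^6/6+7x^7/6$, and a hub
with a tail and a loop contributes $2x^7$. Two hubs joined by a pure bundle and
two long strips, not both caps, contribute $3x^7/4$.
\end{example}

\subsection{Circular models}

A \emph{paired forest} is a plane forest together with some disjoint pairs, each
consisting of a node and its last child. Give weight $t$ to each pair and weight
$z$ to each unpaired node. Removing the root of the first tree, together with its
last child if the two are paired, shows that $S$ counts paired forests. In the
same way, $F_h$ counts those with at most $h$ levels.

We will count models in which partners form tangles but consecutive twin blobs are
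allowed, giving weight $z$ to each blob without a partner. Merging runs of twins
produces reduced models with weight $z/(1-z)=c$ for each such blob. So this counts
reduced models of labelled graphs.

\begin{proposition}\label{prop:C}
The series~\eqref{eq:C} counts the connected fuzzy circular interval graphs which
are not cobipartite.
\end{proposition}

\begin{proof}
Number the blobs of a circular model by $\mathbb Z/n\mathbb Z$, and lift to
$\mathbb Z$. Let $r(i)\ge i$ be the farthest blob reached by an arc from $i$. Call
$i$ \emph{marked} if it begins a fuzzy arc. Put $g(i)=r(i)$ if $i$ is marked, and
$g(i)=r(i)+1$ otherwise. Then $g$ is nondecreasing, $g(i)>i$ and
$g(i+n)=g(i)+n$. A marked $i$ satisfies $g(i+1)>g(i)$, and the pairs $\{i,g(i)\}$
with $i$ marked are disjoint modulo $n$. If $g(g(i))\ge i+n$, then the cliques
$[i,g(i))$ and $[g(i),i+n)$ cover the graph. Conversely, all data of this kind
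with $g(g(i))<i+n$ for every $i$ define a model.

Suppose that $g$ has $m$ periodic points modulo $n$, and list their lifts in order
as $y_k$. Then $g(y_k)=y_{k+s}$ for some $s$. By monotonicity, the conditions
$g(i)>i$ and $g(g(i))<i+n$ amount to $0<s<m/2$. In that case the graph is not
cobipartite. Indeed, $y_k$ is not complete to $y_{k+s}$ or to $y_{k+s+1}$, and
$s+1$ steps of $+s$ followed by $s$ steps of $-(s+1)$ form a closed walk of odd
length. Choosing one vertex in each blob, with partners nonadjacent, turns this
into an odd closed walk in the complement.

View $g(i)$ as the parent of $i$. A marked point is then a last child. Each
periodic point has one periodic child, and its other children are the roots of a
left and a right plane forest. The numbers $m,s$ and these $2m$ forests can be
chosen freely, and they determine $g$. To see this, note that between consecutive
periodic points, monotonicity forces the nodes of right forests to come first, by
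increasing depth, and then the nodes of left forests, by decreasing depth. It also
fixes the order within each depth.

A periodic point which is not paired with another periodic point has, with its
forests, weight $S(zS+tS^2)=S-1$. A periodic point paired with its periodic child
has no right forest, so the two together have weight $tS^3$. A periodic orbit of
length $q\ge3$ therefore has weight $Z_q$, the monomer--dimer polynomial of a
$q$-cycle.

Write $s/m=p/q$ in lowest terms and $m=kq$, so that there are $k$ orbits. There
are $\varphi(q)/2$ choices of $p$. Forgetting the choice of a first periodic point
divides by $m$. So the reduced models of graphs which are not cobipartite are
counted by
\[
 \sum_{q\ge3}\frac{\varphi(q)}2\sum_{k\ge1}\frac{Z_q^k}{kq}.
\]

It remains to remove the disconnected graphs. On a line the same encoding gives an
arbitrary paired forest, so $S$ counts linear models and $L=1-1/S$ counts the
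connected ones. Cyclic arrangements of at least two components are counted by
$\log S-L$, and the cobipartite ones among them by $c^2/2$. Subtract
$\log S-L-c^2/2$, and divide by $2$ using Proposition~\ref{prop:circular}.
\end{proof}

\subsection{Tails and strips}

In this subsection the two ends of a strip are ordered.

\begin{proposition}\label{prop:pieces}
The series $\tau$, $\beta$, $\xi$, $\sigma$ and $\ell$ of~\eqref{eq:pieces} count,
respectively, trim tails, bundles, trim strips, long strips, and long strips whose
interior is not a clique.
\end{proposition}

\begin{proof}
Attach a path with two new vertices at $o$, and another at $o'$ if it is present.
Proposition~\ref{prop:circular} shows that the enlarged graph has exactly one
reduced linear model starting on the side of $o$. So we may count pieces by
counting models.

For a tail, call the blobs of $A$ roots. Let the parent of any other blob be the
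earliest blob sharing an arc with it. The parent map is nondecreasing, and the
last blob of a fuzzy arc is the last child of its partner. Thus models correspond
to nonempty paired forests, read in breadth-first order. Idle vertices can be
added freely to $A$, so $S=e^x(1+\tau)$.

A bundle, or the empty graph, consists of a set of spots and a bicoloured graph
without isolated vertices. Hence $1+\beta=e^x\cdot e^{-2x}B$.

For a strip, apply the same encoding to $H$ together with $o'$. Then $o'$ is the
last node in breadth-first order; it is unpaired, has weight $1$ and is not a
root. Let $v_1,\dots,v_h$ be its ancestors, from its parent up to a root. The
trees to the left and right of the tree rooted at $v_h$ contribute $F_{h+1}F_h$.
The children of $v_i$ to the left of the path carry a forest with at most $i$
levels, and those to the right a forest with at most $i-1$ levels. If $v_i$ is not
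paired along the path, it contributes
\[
 F_i\,(zF_{i-1}+tF_{i-1}F_{i-2})=F_i-1 .
\]
A pair $v_i,v_{i-1}$ contributes $tF_iF_{i-1}F_{i-2}$. So the path has total
weight $M_h$. Removing the idle vertices at both ends gives $\xi$, and
$\sigma=\xi-\beta$.

Finally, consider a long strip whose interior $R$ is a clique. Let $A_1\subseteq A$
and $A_1'\subseteq A'$ consist of the vertices with a neighbour in the opposite
end, and put $A_0=A\setminus A_1$ and $A_0'=A'\setminus A_1'$. By
Lemma~\ref{lem:strip}(b), the sets $A_1,A_1'$ are complete to $R$. Between them
lies a bicoloured graph without isolated vertices, counted by $e^{-2x}B$.

Draw the arrows for the pairs $(A_0,R)$ and $(R,A_0')$. A directed $4$-cycle
meeting all three sets is a claw. So by Proposition~\ref{prop:GMR}(a), each strong
component is a vertex or a tangle on one of the two pairs. The components meeting
$R$ form a sequence, unique up to permuting twins, and each term has weight
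$z+2t$. Every other vertex of $A_0\cup A_0'$ is described by the gap of the
sequence in which it falls. One extreme gap is forbidden for $A_0$, and the other
for $A_0'$, because the strip is trim. Hence the triples $(A_0,R,A_0')$ are
counted by
\[
 \sum_{k\ge1}\bigl(e^{2x}(z+2t)\bigr)^k=\frac{z+2t}{e^{-2x}-z-2t}.
\]
Conversely, any such data give a linear model: order $A_0$, $R$ and $A_0'$ along
the sequence, and insert the partners $A_1,A_1'$ on either side of $R$. The result
is a long strip unless $A$ or $A'$ is empty. Each of these two exceptions is
counted by $e^{-x}B-1=\beta$, and their intersection by $c$. This gives $\ell$.
\end{proof}

\subsection{Networks}

We remove hubs of low degree by inclusion--exclusion, as in the enumeration of
homeomorphically irreducible graphs~\cite{JR}, and we remove diamonds at the same
time.

\begin{definition}[flaw, decoration]
A \emph{triple} is a set of three hubs any two of which form a diamond. The
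\emph{flaws} of a tidy network are its hubs of degree at most $2$, its diamonds
and its triples. They have weights $-1$, $-1$ and $2$, respectively. A
\emph{decoration} is a set of pairwise disjoint flaws in which no strip joins two
different diamonds or triples. Its weight is the product of their weights. A
\emph{tetrahedron} is a network of four hubs, pairwise joined by pure bundles, with
no other pieces and no idle vertices.
\end{definition}

\begin{lemma}\label{lem:flaws}
The total weight of the decorations of a nonempty connected tidy network is $1$ if
it is normal, $3$ if it is a tetrahedron, and $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose that $\{v,w\}$ and $\{v,w'\}$ are diamonds. The wing of the first which
contains the bundle $vw'$ shows that $w$ and $w'$ are joined by a pure bundle. The
third end at $v$ lies in a wing with an end at $w$, and also in one with an end at
$w'$, so it does not belong to a cap. Thus $v,w,w'$ have pure bundles to a common
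fourth hub, and they form a triple. If the fourth hub lies in a diamond with one
of them, the network is a tetrahedron.

Next suppose that a strip joins disjoint diamonds $\{v,w\}$ and $\{u,u'\}$, say at
$v$ and $u$. The wings of the first show that $u$ has pure bundles to $v$ and $w$.
The wings of the second show the same for $u'$. Again the network is a
tetrahedron.

In every other network the choices are therefore independent. A hub of low degree
contributes a factor $1-1$, as does a diamond lying in no triple, and a triple
contributes $1-3+2$. A tetrahedron has six diamonds and four triples, at most one
of which can be chosen, giving $1-6+8=3$.
\end{proof}

\begin{proposition}\label{prop:N}
The series~\eqref{eq:N} counts normal networks.
\end{proposition}

\begin{proof}
Count decorated tidy networks, connected or not, with labelled hubs, and let $y$ be
an exponential variable for hubs. A normal network with $m$ hubs is counted $m!$
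times, since its sets $K_u$ are distinct. Call a hub \emph{free} if it lies in no
chosen flaw.

A hub with its idle vertices has weight $\eta=ye^x$. A nonempty path of chosen
hubs of low degree, with the strips between them, has weight
\[
 \sum_{k\ge1}(-\eta)^k\xi^{k-1}=-\rho,\qquad\text{where }\rho=\frac\eta{1+\eta\xi}.
\]
A wing of a chosen diamond either leads to a free hub, with weight $c^2$, or is
\emph{closed}. A closed wing comes from a cap or leads to a chosen hub of degree
$2$, so it has weight $\omega=c^3-\eta c^2$.

The network consists of its free hubs and of connected structures attached to two,
one or none of them. We list these structures, with factors of $\frac12$,
$\frac14$ and $\frac16$ for their symmetries.

\emph{Two free hubs} carry at most one bundle. They also carry a set of long
strips, paths of chosen hubs, and diamonds. Their joint weight is
\[
 E=(1+\beta)\exp\Bigl(\sigma-\xi^2\rho-\frac{y^2c^5}2\Bigr).
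\]

\emph{One free hub} carries a set of the following: tails; loops; paths of chosen
hubs ending in an optional tail; paths returning to the hub; diamonds with one
closed wing; and triples. A returning path through a single hub may not use two
bundles. So a free hub has weight
\[
 V=\eta\exp\Bigl(\tau+\frac\ell2-\xi\rho(1+\tau)-\frac{\xi^2\rho-\eta\beta^2}2
      -\frac{y^2c^3\omega}2+\frac{2y^3c^6}6\Bigr).
\]

\emph{A component with no free hub} is one of the following: a path of chosen hubs
with an optional tail at each extreme; a hub with a loop; a cycle of at least two
hubs, other than two parallel bundles; or a diamond with two closed wings. A single
hub with no ends is the only path equal to its own reversal. The total weight is
\[
 \Gamma=-\frac{\rho(1+\tau)^2+\eta}2-\frac{\eta\ell}2
   +\frac{\eta\xi-\log(1+\eta\xi)}2-\frac{\eta^2\beta^2}4-\frac{y^2c\,\omega^2}4 .
\]

All decorated networks are thus counted by
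$e^\Gamma\sum_mV^mE^{\binom m2}/m!$. By Lemma~\ref{lem:flaws}, the logarithm of
this series counts the normal networks, plus $3y^4c^6/24$ for the tetrahedra.

The series $V/y$ and $E$ have constant term $1$ in $x$, and their coefficients are
polynomials in $y$. Hence the same is true of $e^{-y}\sum_mV^mE^{\binom m2}/m!$.
The coefficients of $\Gamma$ are also polynomials in $y$, so we may set $y=1$.
Then $\omega=-c^2$, and we obtain~\eqref{eq:N}.
\end{proof}

\section{Asymptotics}\label{sec:asympt}

Almost all claw-free graphs are cobipartite~\cite{BB}, so the first part of the
following theorem is known. The second part measures the connected graphs which
are exceptions.

\begin{theorem}
Let $R_n$ be the number of connected quasi-line graphs on $n$ labelled vertices
which are not cobipartite. Then
\begin{enumerate}[(i)]
\item $Q_n\sim b(n)/2$, and
\item $R_n\sim n^2\,b(n-2)$.
\end{enumerate}
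\end{theorem}

\begin{proof}
We use the elementary estimate $b(n)=\Theta(2^{n^2/4+n}/\sqrt n)$. By
Theorem~\ref{thm:CS}, a quasi-line graph is determined by one of $n^{O(n)}$
choices of blobs, arcs, ends and hubs, together with the edges between partners.
If each pair of partners has at most $n/2$ vertices, there are at most
$n^{O(n)}2^{n^2/8}$ possibilities, which is negligible.

Every other graph has a homogeneous pair $(P,P')$ missing $j<n/2$ vertices. For
given $j$ there are at most $\binom nj2^{j^2/2+2j}b(n-j)$ such graphs. For fixed
$k$, the sum of these bounds over $k\le j<n/2$ is $O(n^kb(n-k))$. Taking $k=1$
proves (i), since almost all bicoloured graphs are connected.

Taking $k=3$ reduces (ii) to the case $j\le2$. We may assume that $P\cup P'$
contains a square, since only $n^{O(n)}$ graphs fail this. Let $G$ be connected
and not cobipartite. Suppose that every outside vertex is complete to $P$ or $P'$.
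Then there must be two of them, nonadjacent and both complete to the same clique
only, and this creates a claw. So some outside vertex $p'$ is anticomplete to
$P\cup P'$. Its neighbour $p$ is complete to exactly one of the two cliques, say
$P$, again because there is no claw.

There are $n(n-1)b(n-2)$ choices of $p'$, $p$ and the bicoloured graph on
$(P,P')$. For almost all of them, the graph is connected, quasi-line and not
cobipartite, and $p'$ is its only vertex of degree $1$. The graph then determines
the choices, which proves (ii).
\end{proof}

\end{document}
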